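\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title{Poles of the Horn Jacobian and Dual Defect Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Curran and Cattani which characterizes dual defect toric varieties by means of non-splitting flags in the Gale dual. The argument also computes the dimension of the dual variety. It rests on the Horn uniformization and on the fact that a non-zero homogeneous rational function of negative degree has a pole. From the same parametrization we derive their specialization theorem and their resultant formula for the $A$-discriminant.
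\end{abstract}

\section{Introduction}

This paper is concerned with the question of when the dual of a projective toric variety is a hypersurface. A homogeneous configuration $A$ of $n$ points in $\Z^d$ determines a toric variety $X_A\subset\CP^{n-1}$, of codimension $m=n-d$, and a dual variety $X_A^*$. When $X_A^*$ is a hypersurface, its equation is the $A$-discriminant $D_A$ of Gel'fand, Kapranov, and Zelevinsky \cite{gkz}. Otherwise $X_A$ is said to be {\em dual defect}.

Curran and Cattani \cite[Theorem~18]{cc} showed how to tell the two cases apart from a Gale dual $B\subset\Z^m$ of $A$. If $A$ is not a pyramid, then $X_A$ is dual defect exactly when $B$ has no {\em non-splitting} flag of $m-1$ flats. In one direction their proof depends on a specialization theorem for $D_A$, which they deduce from a resultant formula. In the other it depends on the tropical dimension formula of Dickenstein, Feichtner, and Sturmfels \cite{dfs}. Cattani and Dickenstein \cite[Theorem~3.8]{cd}, again starting from \cite{dfs}, later proved that $X_A^*$ has codimension $m-\lambda(B)$, where $\lambda(B)$ is the greatest length of a non-splitting flag.

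In Theorem~\ref{flags} we prove both statements with none of these tools. Differentiating the Horn uniformization reduces the problem to finding the rank of
$$H_B(\zeta)\ =\ \sum_{b\in B}\frac{b\,b^T}{\langle b,\zeta\rangle}\,.$$
A minor of this matrix has negative degree, so it is non-zero if and only if it has a pole. Poles occur only along hyperplanes orthogonal to non-splitting lines $\Lambda$, and their residues are multiples of minors of the same matrix for the projected configuration $B/\Lambda$. Thus the rank of $H_B$ obeys the recursion that defines $\lambda(B)$.

The closest earlier argument is due to Forsg{\aa}rd \cite{fo}, who reproved Esterov's criterion \cite{es1,es2} in terms of {\em iterated circuits} in $A$. He expresses the Jacobian of the Horn uniformization through a polynomial, the cuspidal form, computes its leading coefficient along the hyperplane defined by a family of parallel Gale vectors, and applies the pigeonhole principle. Lemma~\ref{poles} below is the counterpart, on the side of $B$, of that computation, and our search for a pole takes the place of the pigeonhole principle. The advantage of $H_B$ is that a whole family of parallel vectors contributes a single entry to it. No normal form for $A$ and no identities between the minors of $A$ and $B$ are needed, and all values of the defect are treated together. Moreover, the flags appear directly, so the passage from iterated circuits to flags, carried out in \cite{cd}, is avoided. Iterated circuits also underlie the recent proof by Checa and Kaihnsa \cite{ck}, who obtain the flag criterion from a more general theorem on vertical systems. Selyanin \cite{se} has shown, combinatorially, that it is equivalent to the criterion of Furukawa and Ito \cite{fi}.

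The matrix $H_B$ itself is not new. It is the logarithmic Jacobian of Kapranov's map \cite{ka}; see also \cite{cud}. Its determinant, iterated residues, and the sums of vectors along a flag all occur in the work of Szenes and Vergne \cite{sv} on toric residues.

Although our proof bypasses the specialization theorem and the resultant formula of \cite{cc}, both can be read off from the Horn uniformization as well. In Theorem~\ref{specialization} we obtain the former by taking one explicit limit, and in Theorem~\ref{resultant} we prove the latter. Neither is used in \S3. We do not revisit the classification in codimension at most four, which is derived in \cite{cc} from the flag criterion.

\section{Preliminaries}

We first fix notation. Let $A$ be a $d\times n$ integer matrix of rank $d$, with columns $a_1,\dots,a_n$, and set $m=n-d$. We write $R_A\subset\C^n$ for its row span and $K_A\subset\C^n$ for its kernel. We always assume that $A$ is {\em homogeneous}, that is, $(1,\dots,1)\in R_A$.

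A {\em Gale dual} of $A$ is an $n\times m$ matrix $B$ whose columns are a basis of the lattice $K_A\cap\Z^n$. We identify $B$ with the configuration $b_1,\dots,b_n\in\Z^m$ of its rows, which we write as column vectors; repetitions are allowed. These vectors generate $\Z^m$ and add up to zero, and
\begin{equation}\label{gale}
K_A=\{B\zeta:\zeta\in\C^m\}\,,\qquad R_A=\ker B^T=\Big\{v\in\C^n:\sum_i v_ib_i=0\Big\}\,.
\end{equation}
As in \cite{cc}, we assume that $A$ is not a {\em pyramid}, which means that no $b_i$ is zero. In \S3 and \S4 we only use that the columns of $B$ are a basis of the vector space $K_A$.

Let $*$ denote componentwise multiplication, and put $e^v=(e^{v_1},\dots,e^{v_n})$. The variety $X_A$ is the closure of the set of points $(t^{a_1}:\dots:t^{a_n})$, $t\in(\C^*)^d$. These points are smooth, and they are the points of $X_A$ with no zero coordinate. They are represented by the vectors $e^v$, $v\in R_A$. The tangent space at $e^v$ to the cone over $X_A$ is $e^v*R_A$, so the hyperplane with coefficients $x$ is tangent there if and only if $e^v*x\in K_A$. Hence the cone over the dual variety $X_A^*$ is the Zariski closure
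\begin{equation}\label{horn}
\nabla_A\ =\ \overline{\{\,e^v*z\ :\ v\in R_A,\ z\in K_A\,\}}\ \subset\ \C^n .
\end{equation}
This is the {\em Horn uniformization} (\cite{ka}, \cite[Chapter~9]{gkz}, \cite[Proposition~4.1]{dfs}). It involves only the row span of $A$, and so applies also when the rows are dependent.

The cone $\nabla_A$ is a proper irreducible subvariety of $\C^n$, stable under multiplication by $e^v$ for $v\in R_A$. Since no $b_i$ is zero, it lies in no coordinate hyperplane. If it is a hypersurface, $D_A$ denotes its irreducible equation, normalized to have relatively prime integer coefficients. If not, we set $D_A=1$.

\begin{defn}
Let $B$ be any finite configuration of non-zero vectors in $\C^m$. For $F\subset B$, let $\langle F\rangle$ be the span of $F$, let $\rk F=\dim\langle F\rangle$, and let $\sigma(F)$ be the sum of the vectors in $F$. We call $F$ {\em homogeneous} if $\sigma(F)=0$, and a {\em flat} if $F=B\cap\langle F\rangle$. A line $\Lambda$ spanned by a vector of $B$ is {\em non-splitting} if $\sigma(\Lambda):=\sigma(B\cap\Lambda)$ is not zero. We write $B/\Lambda$ for the configuration formed by the images in $\C^m/\Lambda$ of the vectors of $B$ outside $\Lambda$.
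\end{defn}

\section{Dual Defect and Non-Splitting Flags}

In this section we compute the dimension of $X_A^*$ from a Gale dual. We begin by recalling the flags introduced in \cite{cc}.

\begin{defn}
A {\em $k$-flag} in $B$ is a chain of flats $\emptyset=F_0\subset F_1\subset\dots\subset F_k$ with $\rk F_j=j$. It is {\em non-splitting} if $\sigma(F_j)\notin\langle F_{j-1}\rangle$ for $j=1,\dots,k$. The largest $k$ for which there is such a flag is denoted by $\lambda(B)$.
\end{defn}

Projection along $\Lambda=\langle F_1\rangle$ identifies the flats of $B$ containing $F_1$ with the flats of $B/\Lambda$, and lowers ranks by one. For $j=1$ the non-splitting condition says that $\sigma(\Lambda)\neq0$. For $j\geq2$ it may be checked modulo $\Lambda$, since $\Lambda\subset\langle F_{j-1}\rangle$. Therefore, for $k\geq1$,
\begin{equation}\label{recursion}
\lambda(B)\geq k\quad\Longleftrightarrow\quad \lambda(B/\Lambda)\geq k-1\ \text{ for some non-splitting line }\Lambda .
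\end{equation}
Note also that $\lambda(B)\leq\rk B-1$ if $B$ is non-empty and homogeneous, because the only flat of maximal rank is $B$ itself.

\begin{thm}\label{flags}
Let $A$ be a homogeneous configuration of codimension $m$ which is not a pyramid, and let $B$ be a Gale dual of $A$. Then
$$\codim X_A^*\ =\ m-\lambda(B)\,.$$
In particular, $X_A$ is dual defect if and only if $B$ has no non-splitting $(m-1)$-flag.
\end{thm}

\begin{proof}
By (\ref{horn}), $\dim\nabla_A$ is the rank, at a general point, of the differential of the map $(v,\zeta)\mapsto e^v*B\zeta$ on $R_A\times\C^m$. At such a point all the coordinates of the image are non-zero. After dividing by them, the differential becomes
$$(\dot v,\dot\zeta)\ \longmapsto\ \dot v+\diag(B\zeta)^{-1}B\,\dot\zeta\,.$$
The image of this linear map contains the $d$-dimensional space $R_A=\ker B^T$. Applying $B^T$, we see that its rank is $d+\rk H_B$, where
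\begin{equation}\label{matrix}
H_B\ :=\ B^T\diag(B\zeta)^{-1}B\ =\ \sum_{b\in B}\frac{b\,b^T}{\langle b,\zeta\rangle}
\end{equation}
is regarded as an $m\times m$ matrix over the field $\C(\zeta_1,\dots,\zeta_m)$. Proposition~\ref{rank}, proved below, states that $\rk H_B=\lambda(B)$. Hence $\codim X_A^*=n-d-\lambda(B)=m-\lambda(B)$. The last assertion follows since $\lambda(B)\leq m-1$.
\end{proof}

For the next two statements, $B$ is an arbitrary finite configuration of non-zero vectors in $\C^m$, and $H_B$ is defined by the sum in (\ref{matrix}). A change of coordinates $b\mapsto gb$, $\zeta\mapsto(g^T)^{-1}\zeta$ replaces $H_B$ by $gH_Bg^T$. It therefore changes neither the rank of $H_B$ nor the $\C$-linear span of its $k\times k$ minors. We say that a rational function of $\zeta$ has a {\em pole along $\Lambda^\perp$}, where $\Lambda=\C b$, if $\langle b,\zeta\rangle$ divides its denominator in lowest terms.

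\begin{lem}\label{poles}
Let $k\geq1$ and let $\Lambda$ be a line spanned by a vector of $B$. Some $k\times k$ minor of $H_B$ has a pole along $\Lambda^\perp$ if and only if $\Lambda$ is non-splitting and $\rk H_{B/\Lambda}\geq k-1$.
\end{lem}

\begin{proof}
Choose coordinates in which $\Lambda=\C e_1$, and write $\sigma(\Lambda)=c\,e_1$. A vector $\beta e_1\in B$ contributes $(\beta/\zeta_1)\,e_1e_1^T$ to the sum (\ref{matrix}). Thus
$$H_B\ =\ \frac{c}{\zeta_1}\,e_1e_1^T+G\,,\qquad G=\sum_{b\notin\Lambda}\frac{b\,b^T}{\langle b,\zeta\rangle}\,.$$
The entries of $G$ have no pole along $\zeta_1=0$. If we delete the first row and column of $G$ and set $\zeta_1=0$, we obtain $H_{B/\Lambda}$.

A minor of $H_B$ which omits the entry $(1,1)$ is a minor of $G$, and has no pole along $\zeta_1=0$. Any other $k\times k$ minor has rows $\{1\}\cup S$ and columns $\{1\}\cup T$, where $S,T\subset\{2,\dots,m\}$ have $k-1$ elements, and it equals
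$$\frac{c}{\zeta_1}\,\det G_{S,T}\ +\ \det G_{\{1\}\cup S,\,\{1\}\cup T}\,.$$
(The empty determinant is $1$.) This has a pole along $\zeta_1=0$ if and only if $c\cdot\det(H_{B/\Lambda})_{S,T}\neq0$.
\end{proof}

\begin{prop}\label{rank}
We have $\rk H_B=\lambda(B)$.
\end{prop}

\begin{proof}
We use induction on $m$; for $m=0$ both sides are zero. Let $k\geq1$. Each $k\times k$ minor of $H_B$ is homogeneous of degree $-k$, and its denominator is a product of linear forms $\langle b,\zeta\rangle$, $b\in B$. A non-zero minor cannot be a polynomial, so one of these forms remains in its denominator in lowest terms. Consequently,
\begin{align*}
\rk H_B\geq k\ &\Longleftrightarrow\ \text{some $k\times k$ minor of $H_B$ has a pole along some $\Lambda^\perp$}\\
&\Longleftrightarrow\ \rk H_{B/\Lambda}\geq k-1\ \text{ for some non-splitting line }\Lambda\\
&\Longleftrightarrow\ \lambda(B/\Lambda)\geq k-1\ \text{ for some non-splitting line }\Lambda\\
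&\Longleftrightarrow\ \lambda(B)\geq k\,,
\end{align*}
where the last three steps are Lemma~\ref{poles}, the inductive hypothesis, and (\ref{recursion}).
\end{proof}

This completes the proof of Theorem~\ref{flags}. Since $H_B$ is additive in $B$, we also recover at once two facts established by other means in \cite[Theorems~3 and~25]{cc} and \cite[Proposition~4.15]{cd}.

\begin{cor}\label{additive}
Let $B$ be a finite configuration of non-zero vectors.
\begin{enumerate}
\item[(i)] Deleting a homogeneous set of collinear vectors from $B$ does not change $\lambda(B)$.
\item[(ii)] If $B$ is the disjoint union of non-empty homogeneous configurations $C_1,\dots,C_s$, then $\lambda(B)\leq\sum_i(\rk C_i-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $C$ is homogeneous and collinear, then $H_C=0$, which gives (i). In (ii) we have $H_B=\sum_iH_{C_i}$ and $\rk H_{C_i}=\lambda(C_i)\leq\rk C_i-1$.
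\end{proof}

\noindent{\bf Example.} Consider, as in \cite[\S5]{cc}, the Cayley configuration of three copies of $\{0,1,2\}$, for which $n=9$ and $m=5$. Let $u_1,u_2,u_3,p_1,p_2$ be a basis of $\Z^5$ and put $p_3=-p_1-p_2$. A Gale dual $B$ is the union of the triples
$$C_i=\{u_i-p_i,\ -2u_i+p_i,\ u_i\}\,,\qquad i=1,2,3\,.$$
Each is homogeneous of rank two, so $\lambda(B)\leq3$. The flag $\{u_1\}\subset\{u_1,u_2\}\subset\{u_1,u_2,u_3\}$ is non-splitting. Hence $\lambda(B)=3$, and $X_A^*$ has codimension two in $\CP^8$.

\section{Specialization along a Non-Splitting Line}

We turn to the specialization theorem \cite[Theorem~15]{cc}, which extends \cite[Lemma~3.2]{cds}. Let $B$ be a Gale dual of $A$ and $\Lambda$ a non-splitting line. Set
$$J=\{k:b_k\in\Lambda\}\,,\qquad I=\{1,\dots,n\}\setminus J\,,$$
and let $A(I)$ be the submatrix of $A$ with columns indexed by $I$. For $k\in J$ write $b_k=\beta_k\,\sigma(\Lambda)$. The $\beta_k$ are non-zero rational numbers whose sum is $1$.

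\begin{thm}\label{specialization}
Let $j\in J$ be such that $\beta_j>0$, and let $W=\{y\in\C^J:y_j=0\}$. Then
\begin{equation}\label{inclusion}
\nabla_{A(I)}\times W\ \subset\ \nabla_A\,,
\end{equation}
and $D_{A(I)}$ divides $D_A|_{x_j=0}$.
\end{thm}

\begin{proof}
The vectors of $K_{A(I)}$ are the restrictions $z_I$ of the vectors $z\in K_A$ with $z_J=0$. Fix such a $z$, and fix $y\in W$ with $y_k\neq0$ for $k\neq j$. We claim that $(z_I,y)\in\nabla_A$.

Choose $\eta$ with $\langle\sigma(\Lambda),\eta\rangle=1$. For real $\varepsilon>0$, the vector $z+\varepsilon B\eta\in K_A$ has coordinates $\varepsilon\beta_k$ for $k\in J$. Fix logarithms $\alpha_k$ of $y_k/\beta_k$ for $k\in J\setminus\{j\}$, and define $v\in\C^n$ by
$$v_I=0\,,\qquad v_k=\alpha_k-\log\varepsilon\quad(k\in J\setminus\{j\})\,,\qquad v_j=-\frac1{\beta_j}\sum_{k\in J\setminus\{j\}}\beta_kv_k\,.$$
Then $\sum_iv_ib_i=0$, so $v\in R_A$ and $x(\varepsilon):=e^v*(z+\varepsilon B\eta)$ lies in $\nabla_A$. We have $x_k(\varepsilon)=y_k$ for $k\in J\setminus\{j\}$, while $x_j(\varepsilon)$ is a constant multiple of
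$$\varepsilon\cdot\varepsilon^{(1-\beta_j)/\beta_j}\ =\ \varepsilon^{1/\beta_j}\,.$$
As $\beta_j>0$, it follows that $x(\varepsilon)\to(z_I,y)$ when $\varepsilon\to0$. This proves the claim.

Taking closures, we get $K_{A(I)}\times W\subset\nabla_A$. Every vector of $R_{A(I)}$ is the restriction of some $v\in R_A$, and multiplication by $e^v$ preserves $\nabla_A$ and maps $W$ onto itself. Now (\ref{inclusion}) follows from (\ref{horn}), applied to $A(I)$.

In proving divisibility we may assume that $D_{A(I)}\neq1$. The left-hand side of (\ref{inclusion}) then has dimension $n-2$ and lies in the hyperplane $x_j=0$. Since $\nabla_A$ is irreducible and is not contained in that hyperplane, it is a hypersurface. So $D_A|_{x_j=0}$ vanishes on $\nabla_{A(I)}\times W$, and is therefore divisible by the irreducible polynomial $D_{A(I)}$.
\end{proof}

\section{Splitting Lines and Resultants}

In this last section we prove the resultant formula \cite[Theorem~11]{cc}. Suppose that a Gale dual $B$ of $A$ is the union of two homogeneous configurations: $C_1=\{b_1,\dots,b_r\}$, of rank $m$, and $C_2=\{b_{r+1},\dots,b_n\}$, of rank one. Let $A_i$ be an integer matrix whose kernel is spanned by the columns of the matrix $C_i$. We split vectors in $\C^n$ accordingly, as $x=(x',x'')$.

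Let $w$ generate the group $\Z C_2$, and now write $b_k=\beta_kw$ for $k>r$. The integers $\beta_k$ are relatively prime and add up to zero. The group $\Z^m/\Z C_1$ is generated by $w$; let $q$ be its order. Choose integer vectors $\gamma\in\Z^r$ and $\mu\in\Z^{n-r}$ with
$$\sum_{i\leq r}\gamma_ib_i\ =\ q\,w\ =\ -\sum_{k>r}\mu_kb_k\,,$$
and put $u^\gamma=(u^{\gamma_1},\dots,u^{\gamma_r})$, and similarly for $u^\mu$. Finally, choose $\delta_1,\delta_2\in\Z$ so that
$$P(u,x')=u^{\delta_1}D_{A_1}(u^\gamma*x')\,,\qquad Q(u,x'')=u^{\delta_2}D_{A_2}(u^\mu*x'')$$
are polynomials in $u$ with non-zero constant term.

We shall need the Biduality Theorem \cite[Chapter~1, Theorem~1.1]{gkz}, which says that $(X^*)^*=X$ for every irreducible complex projective variety $X$.

\begin{thm}\label{resultant}
There is a non-zero integer $M$ such that $\Res_u(P,Q)=M\,D_A$.
\end{thm}

\begin{proof}
By Theorem~\ref{flags} and Corollary~\ref{additive}(i), $D_A=1$ if and only if $D_{A_1}=1$. In that case $P=1$ and the formula holds with $M=1$. So assume that $\nabla_A$ and $\nabla_{A_1}$ are hypersurfaces.

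Write $\beta=\beta_+-\beta_-$, where $\beta_\pm$ are non-negative with disjoint supports. By (\ref{horn}), the hypersurface $\nabla_{A_2}$ is given by the irreducible binomial equation $(x'')^\beta=\beta^\beta$. Since $\langle\mu,\beta\rangle=-q$, we obtain
$$Q=\kappa_+(x'')^{\beta_+}-\kappa_-\,u^q\,(x'')^{\beta_-}\,,\qquad \kappa_+/\kappa_-=\beta^{-\beta}\,.$$
Thus, if $\ell=\deg_uP$ and $x''$ has non-zero coordinates, the resultant is
\begin{equation}\label{product}
\mathcal R(x)\ =\ \pm\big(\kappa_-(x'')^{\beta_-}\big)^\ell\prod_{u^q=(x'')^\beta/\beta^\beta}P(u,x')\,.
\end{equation}

We first determine the irreducible factors of $\mathcal R$. Its zero set in $(\C^*)^n$ is the projection of the variety $Y\subset\C^*\times(\C^*)^n$ defined by $P=Q=0$. In the coordinates $(u,\,u^\gamma*x',\,x'')$, this variety is the product of $\nabla_{A_1}\cap(\C^*)^r$ with $\{u^q=(x'')^\beta/\beta^\beta\}$. The second factor is a translate of a subtorus, because $\beta$ is primitive. Hence $Y$ is irreducible.

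Now let $x=e^v*B\zeta$ be a general point of $\nabla_A$, and put $s=\langle\beta,v''\rangle/q$ and $u=e^s$. Then $(x'')^\beta=u^q\beta^\beta$. Moreover $\sum_{i\leq r}(v_i+s\gamma_i)b_i=\sum_{i\leq n}v_ib_i=0$, so that
$$u^\gamma*x'\ =\ e^{v'+s\gamma}*C_1\zeta\ \in\ \nabla_{A_1}\,.$$
Thus $\mathcal R$ vanishes on $\nabla_A$, and its only irreducible factors are $D_A$ and, possibly, some of the variables. No $x_i$ with $i\leq r$ divides a factor of (\ref{product}). For $k>r$, setting $x_k=0$ kills exactly one term of $Q$. The Sylvester determinant then becomes a non-zero monomial times the $q$-th power of an extreme coefficient of $P$, and so does not vanish. We conclude that $\mathcal R=M\,D_A^{\,\nu}$ for some constant $M\neq0$ and some $\nu\geq1$.

To see that $\nu=1$, fix $x''$. The $q$ factors $P(u,x')$ in (\ref{product}) are irreducible polynomials in $x'$, and it is enough to show that no two are proportional. If two were, multiplication by $\omega^\gamma$ would preserve $\nabla_{A_1}$ for some $\omega=e^{2\pi ip/q}$ with $0<p<q$. By biduality it would then preserve $X_{A_1}$, which contains $(1:\dots:1)$. This gives $\omega^\gamma=e^v$ with $v\in R_{A_1}$, that is, $(p/q)\gamma\in R_{A_1}+\Z^r$. Applying $C_1^T$ we get $p\,w\in\Z C_1$, which contradicts the definition of $q$.

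Finally, $M$ is an integer because $\mathcal R$ has integer coefficients and those of $D_A$ are relatively prime.
\end{proof}

\end{document}
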